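\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hz}{\hat{Z}}
\newcommand{\eps}{\varepsilon}

\title{Nearest neighbour trees and the universality\\
of the Chern-Simons knot invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Altschuler and Freidel, and of
D.~Thurston, that the perturbative Chern-Simons series of a framed knot is a
universal Vassiliev invariant. The usual compactification of configuration
spaces is replaced by an elementary property of the tree which joins each
point to its nearest predecessor. Convergence, invariance and universality
all follow from this property and Sard's theorem.
\end{abstract}

\section{Introduction}

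Chern-Simons theory attaches to a knot in $\R^3$ the expectation value of a
Wilson loop \cite{witten}. In perturbation theory this is a series $Z$ indexed
by graphs. The coefficient of a graph is the integral, over all positions of
its vertices, of a product of Gauss forms, one for each edge. The first terms
were studied by Guadagnini, Martellini and Mintchev \cite{gmm} and by
Bar-Natan \cite{bn1}. Bott and Taubes \cite{bt} showed how to compute the
variation of such integrals by Stokes' theorem, and isolated the anomaly.

The result to all orders is due to Altschuler and Freidel \cite{af} and,
independently, to D.~Thurston \cite{thurston}. After a correction by the total
torsion, $Z$ becomes an invariant $\hz$ of framed knots, and $\hz$ is a
universal Vassiliev invariant, as is the Kontsevich integral \cite{k1}. Later
treatments include Poirier's proof of invariance \cite{poirier}, Voli\'c's
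survey \cite{volic} and Lescop's book \cite{lescop}. All of them rest on a
compactification of configuration space to a manifold with corners, in the
manner of \cite{fm,as}, which has to accommodate nested collisions, points on
a moving knot and points at infinity. Universality needs a further limiting
argument, because there the knot itself degenerates.

In this paper all the analysis comes from one remark. Join each point of a
configuration to the nearest of the points that precede it. In the resulting
tree, the path between two points is never much longer than their distance.
Hence the Gauss maps are smooth functions, on a compact set, of the directions
and length ratios of the tree edges (lemma \ref{tree}). This gives convergence
at once, and $Z$ becomes the average of a finite count of graphs whose edges
have prescribed directions. The same lemma shows that during an isotopy such a
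graph degenerates only by the collapse of a single cluster, and that near a
crossing change the count is local. The count stays exactly constant while
the crossing changes shrink, so universality requires no estimate of an
integral. We construct no compactified configuration space. We also avoid the
study of automorphism groups and the computation of $\log Z$ made in \cite{af}.

Several ingredients are borrowed. Counting graphs with prescribed edge
directions is Thurston's ``tinkertoy'' method \cite{thurston}, developed by
Yang \cite{yang}, Poirier and Lescop; our weights are those of \cite{poirier}.
The cancellations in section \ref{secinv} are the classical ones
\cite{bt,thurston,poirier}, including Kontsevich's reflection of a bivalent
vertex \cite{k2}, and the factorization of the anomaly in section
\ref{secano} is also known \cite{poirier,lescop}. Using ratios of sorted
lengths as coordinates goes back to Hepp \cite{hepp}. Discarding limits of
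codimension two is familiar from pseudocycles \cite{ms}, and shrinking the
crossing changes is the standard route to universality \cite{thurston,volic}.
What is new, to our knowledge, is the use of lemma \ref{tree} in place of the
compactification, and the resulting proofs of lemmas \ref{compact} and
\ref{local}.

The paper is arranged as follows. Section \ref{secgr} fixes the conventions
for graphs. In section \ref{secfr} we define $Z$, prove lemma \ref{tree} and
introduce the count. In section \ref{secinv} we show that the count changes
only when a whole component of a graph collapses (theorem \ref{wall}). In
section \ref{secano} we average these changes and obtain the invariance of
$\hz$ (theorem \ref{invariant}). The last section proves universality
(theorem \ref{universal}). Apart from elementary differential topology, the
proofs use only one outside fact, the existence of the product of diagrams.

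\section{Graphs}
\label{secgr}

A graph $\Gamma$ has $n$ univalent vertices, called legs, and $t$ trivalent
vertices, called internal. The legs are cyclically ordered, as points of an
oriented circle, the Wilson line. Arcs of this circle do not count as edges,
and they are ignored when we speak of components or connectedness. Every
component must contain a leg. The degree of $\Gamma$ is $(n+t)/2$, and its set
of edges $E$ satisfies
\begin{equation}
2|E|=n+3t,\qquad |E|=3\deg\Gamma-n .
\end{equation}
We write $|\Gamma|$ for the number of automorphisms preserving the cyclic
order, and $\Theta$ for the graph consisting of one chord.

A V-orientation is a cyclic order $(h,h',h'')$ of the half-edges at each
internal vertex. Let $\A$ be the real vector space generated by V-oriented
graphs modulo the following relations, and let $D(\Gamma)\in\A$ be the class
of $\Gamma$. Below, $e^-$ and $e^+$ are the halves of an edge $e$.
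\begin{description}
\item[AS] Reversing one cyclic order changes the sign of $D(\Gamma)$.
\item[IHX] Suppose $\Gamma$ has vertices $(e^-,h_1,h_2)$ and $(e^+,h_3,h_4)$.
The three graphs obtained by permuting $h_1,h_2,h_3$ cyclically have sum zero.
\item[STU] Suppose $\Gamma_{12}$ has consecutive legs $h_1,h_2$, in this
order. Exchange them to get $\Gamma_{21}$. Replace them by a leg $e^-$ and a
vertex $(e^+,h_1,h_2)$ to get $\Gamma_Y$. Then
$D(\Gamma_{12})-D(\Gamma_{21})+D(\Gamma_Y)=0$.
\end{description}
By \cite[section 3]{bn2}, the class of the connected sum of two graphs along
their Wilson lines does not depend on where the sum is performed, and this
operation makes $\A$ a commutative graded algebra. Its unit is the empty graph.

The Feynman rules give zero for a graph with a loop (by convention) or a
double edge (the square of a Gauss form vanishes). From now on our graphs have
neither.

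\section{Feynman rules}
\label{secfr}

Let $\phi:S^1=\R/\mathbb{Z}\to\R^3$ be a smooth embedding. A configuration of
$\Gamma$ consists of parameters $s_a\in S^1$ for the legs, in the given cyclic
order, and points $x_a\in\R^3$ for the internal vertices. For a leg we put
$x_a=\phi(s_a)$, and we require all the $x_a$ to be distinct. Configurations
form a manifold $C_\Gamma(\phi)$ of dimension $2|E|$. Orient each edge $e$,
from $e^-$ to $e^+$. The Gauss map $G:C_\Gamma(\phi)\to(S^2)^E$ assigns to an
edge from $a$ to $b$ the direction
\[
g_{ab}=\frac{x_b-x_a}{|x_b-x_a|}.
\]

To each half-edge $h$ corresponds a coordinate $X_h$. It is $s_a$ at a leg
$a$, and the half-edges at an internal vertex $a$ receive $x_a^1,x_a^2,x_a^3$
in their cyclic order. We orient $C_\Gamma(\phi)$ by\footnote{This makes
$I(\Theta)$ the writhe with its usual sign. The opposite order of the two
factors, used in \cite{af}, amounts to reversing the orientation of $\R^3$ and
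of every internal vertex.}
\begin{equation}
\Omega=\bigwedge_{e\in E}dX_{e^-}\wedge dX_{e^+}.
\end{equation}
Let $\omega$ be the rotation invariant area form of mass one on $S^2$, and
$\omega^E$ the product form on $(S^2)^E$. Define
\begin{equation}
I(\Gamma)=\int_{C_\Gamma(\phi)}G^*\omega^E,\qquad
Z(\phi)=\sum_{N\geq0}\hbar^NZ_N(\phi)
=\sum_\Gamma\hbar^{\deg\Gamma}\,\frac{I(\Gamma)}{|\Gamma|}\,D(\Gamma).
\end{equation}
Reversing an edge reverses both $\Omega$ and one sphere, and reversing a
vertex reverses both $\Omega$ and $D(\Gamma)$. So the terms of $Z$ do not
depend on these choices. Automorphisms act freely on configurations. Thus the
factor $1/|\Gamma|$ means that we integrate over {\em unlabelled}
configurations, that is, over rectilinear graphs in space with legs on the
knot.

We now introduce our coordinates. Let $\phi_u$, $0\leq u\leq1$, be a smooth
isotopy, possibly constant. Consider configurations on $\phi_u$ of $n\geq1$
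legs and $t$ internal vertices, disregarding edges and cyclic order. Number
the vertices $0,\ldots,m$, legs first. Join each $c\geq1$ to the vertex
$c'<c$ which is nearest to it in $\R^3$, breaking ties here and below by a
fixed rule. This gives a tree, in which the parent $c'$ of a leg is a leg.
Write
\begin{equation}
\begin{array}{lll}
s_c=s_{c'}+\sigma_c\ell_c,&\sigma_c=\pm1,\ \ 0<\ell_c\leq\frac12,
&\mbox{if $c$ is a leg,}\\[2pt]
x_c=x_{c'}+\ell_c\xi_c,&\xi_c\in S^2,\ \ \ell_c>0,&\mbox{if $c$ is internal.}
\end{array}
\end{equation}
Sort the numbers $1,\ell_1,\ldots,\ell_m$ into a list
$\lambda_0\leq\cdots\leq\lambda_m$, and put $\rho_i=\lambda_{i-1}/\lambda_i$.
A {\em sector} is the set of all $u$ and configurations with a given tree,
given signs $\sigma_c$ and a given sorting permutation. There are finitely
many sectors. On each we have coordinates
\begin{equation}
(u,s_0,\xi,\rho)\in P=[0,1]\times S^1\times(S^2)^t\times[0,\infty)^m ,
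\end{equation}
and $\dim P=1+n+3t$. Since $\rho_i\leq1$, the closure $Q$ of the sector in $P$
is compact.

\begin{lemma}
\label{tree}
All the maps $g_{ab}$ extend smoothly to a neighbourhood of $Q$ in $P$.
\end{lemma}
{\em Proof.} We claim that for $a<b$, every edge on the tree path from $b$ to
$a$ has Euclidean length at most $2^b|x_b-x_a|$. The path begins with $bb'$,
and $|x_b-x_{b'}|\leq|x_b-x_a|$ by the choice of $b'$. Hence
$|x_{b'}-x_a|\leq2|x_b-x_a|$. As $a$ and $b'$ are smaller than $b$, the claim
follows by induction on $b$. The $\phi_u$ are uniformly bi-Lipschitz, so there
is a constant $C$ such that
\begin{equation}
\label{bound}
\ell_c\leq C|x_b-x_a|\quad\mbox{for every edge $cc'$ on the path.}
\end{equation}
For a leg $c$ we also have $x_c-x_{c'}=\ell_c\xi_c$, if we set
$\xi_c=\sigma_c\int_0^1\dot\phi_u(s_{c'}+\theta\sigma_c\ell_c)\,d\theta$.
Every ratio $\lambda_i/\lambda_k$ with $i<k$ is a monomial in $\rho$. The
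lengths $\ell_c$ of legs precede $1$ in the list, so they are smooth functions
on $P$, and so are all the $s_c$ and $\xi_c$. Among the lengths on the path,
let $\ell$ be the last in the list. Then
\begin{equation}
\label{path}
\frac{x_b-x_a}{\ell}=\sum_{cc'\ {\rm on\ the\ path}}
\pm\,\frac{\ell_c}{\ell}\,\xi_c
\end{equation}
is smooth on $P$. By (\ref{bound}) its norm is at least $1/C$ on $Q$, so its
direction is smooth near $Q$. $\Box$

\medskip
It follows that {\em the integrals $I(\Gamma)$ converge absolutely}, with a
bound independent of $u$.

Next we turn $Z_N$ into a count. Choose $v=(v_1,\ldots,v_{3N})$ uniformly in
$(S^2)^{3N}$. We call $v$ {\em generic} if it lies outside a null set, which
may depend on the knots under discussion. Let $\Sigma_k\subset(S^2)^k$ be the
set of tuples $(\pm v_{i_1},\ldots,\pm v_{i_k})$ with distinct indices. Then
\begin{equation}
\label{sigma}
|\Sigma_{k+1}|=2(3N-k)\,|\Sigma_k| .
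\end{equation}
Each such tuple is uniformly distributed. So for generic $v$ the set
$\Sigma_k$ avoids any given null set. By Sard's theorem it then consists of
regular values of any given countable family of smooth maps.

A {\em drawing} is an unlabelled configuration of a graph $\Gamma$ of degree
$N$ whose image under $G$ lies in $\Sigma_{|E|}$. In other words, its edges
are parallel to distinct vectors $v_i$. Its {\em weight} is
$\pm D(\Gamma)/|\Sigma_{|E|}|$, with the sign of the Jacobian of $G$. Again
this does not depend on the orientations chosen. Let $W_N(\phi,v)$ be the
total weight of all drawings.

By the change of variables formula, $\int|G^*\omega^E|$ is the average number
of preimages of a point, and $I(\Gamma)$ is the average number counted with
signs. Hence there are finitely many drawings for generic $v$, and
\begin{equation}
\label{average}
Z_N(\phi)=\int_{(S^2)^{3N}}W_N(\phi,v)\,dv .
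\end{equation}

\section{Invariance of the count}
\label{secinv}

Let $\phi_u$ be an isotopy, and let $M_\Gamma$ be the union of the
$C_\Gamma(\phi_u)$, oriented by $du\wedge\Omega$. Let $A$ be a set of at least
two vertices. Choose $o\in A$, a leg if $A$ contains one, and use polar
coordinates for the other vertices $a\in A$:
\begin{equation}
s_a=s_o+rz_a\ \ \mbox{(legs)},\qquad
x_a=x_o+rz_a\ \ \mbox{(internal)},\qquad \sum_a|z_a|^2=1 .
\end{equation}
The vector $(x_a-x_o)/r$ extends smoothly to $r=0$. Its value there is
$\zeta_a=z_a\dot\phi_u(s_o)$ for a leg and $\zeta_a=z_a$ for an internal
vertex. Put $\zeta_o=0$.

The {\em face} $F_A$ is the part of $\{r=0,\ 0<u<1\}$ where the $\zeta_a$ are
distinct, the points $x_o$ and $x_b$, $b\notin A$, are distinct, and the legs
are in the right cyclic order for small $r>0$. So $A$ has shrunk to a point,
and $\zeta$ is its shape, up to translation and dilation. Another choice of
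$o$ changes the coordinates smoothly up to $r=0$.

Adding the disjoint faces $F_A$ to $M_\Gamma$ gives a manifold with boundary
$\hat M_\Gamma$, which need not be compact. The map $G$ extends smoothly to
it, an edge inside $A$ taking the direction of $\zeta_b-\zeta_a$. We orient
$F_A$ by $\Omega_A$, where $du\wedge\Omega$ is a positive multiple of
$dr\wedge\Omega_A$ for $r>0$. Drawings in $F_A$ and their weights are defined
as before. We call them {\em ends}. An end or a face is {\em anomalous} if $A$
is a component of $\Gamma$.

\begin{theo}
\label{wall}
For generic $v$, the difference $W_N(\phi_1,v)-W_N(\phi_0,v)$ is the total
weight of the anomalous ends.
\end{theo}
The analytic content of this theorem is the following lemma.
\begin{lemma}
\label{compact}
For almost every $w\in(S^2)^E$, the set $G^{-1}(w)\subset\hat M_\Gamma$ is a
compact one-dimensional manifold with boundary.
\end{lemma}

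\noindent{\em Proof of theorem \ref{wall}.} The oriented boundary of
$\hat M_\Gamma$ is $C_\Gamma(\phi_1)-C_\Gamma(\phi_0)-\sum_AF_A$. The boundary
points of a compact oriented curve add up to zero. So by lemma \ref{compact}
the difference is the total weight of all ends, and we must show that the
non-anomalous ones cancel.

At an end, $G|_{F_A}$ is a local diffeomorphism. Hence the shape $\zeta$ is
{\em rigid}: translations and dilations are its only deformations which keep
the legs on the tangent line and preserve the directions of the edges.

Suppose first that $|A|\geq3$ and that some internal vertex $b\in A$ has
exactly two neighbours $a,c$ in $A$. If there are several such $b$, take the
one whose third edge is parallel to the $v_i$ of least index. Replace
$\zeta_b$ by $\zeta_a+\zeta_c-\zeta_b$. This is an involution of $F_A$, defined
off a null set whose image a generic $v$ avoids. It exchanges the directions
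$g_{ab}$ and $g_{bc}$ and fixes those of all other edges. If we take $o\neq b$,
it acts on $z$ by a linear map of determinant $-1$, followed by normalization,
so it reverses $\Omega_A$. Thus these ends cancel in pairs.

Suppose next that $|A|\geq3$ and there is no such $b$. A vertex of $A$ with an
edge leaving $A$ is then a leg with no neighbour in $A$, or an internal vertex
with at most one. It can slide along a line while the other vertices stay
fixed, contrary to rigidity. So $A$ is a union of components. If there were
several, one could slide along the tangent line. Hence the end is anomalous.

Finally let $|A|=2$. If the two vertices are not joined by an edge, rigidity
forces both to be legs. Two legs joined by an edge give an anomalous end. The
remaining ends fall into groups as follows. No two edges of an end are
parallel, so the graphs occurring in a group have no double edges.

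{\em Two internal vertices joined by an edge $e$.} Write them as
$a=(e^-,h_1,h_2)$ and $b=(e^+,h_3,h_4)$, where $h_4$ is the one among the four
$h$'s which is parallel to the $v_i$ of least index. We have
\[
\Omega=dX_{e^-}\,dX_{e^+}\,dX_{h_1}\,dX_{h_2}\,dX_{h_3}\,dX_{h_4}\,\Omega'
=d^3x_a\,d^3x_b\,\Omega',
\]
where $\Omega'$ is a signed product of the remaining differentials. A cyclic
permutation of $h_1,h_2,h_3$ is even, so it does not alter $\Omega'$. The three
graphs it produces have the same oriented face, with the same Gauss map. The
ends therefore come in triples of equal sign, which cancel by IHX.

{\em Two legs not joined by an edge, or a leg joined to an internal vertex.}
After the collapse we see two half-edges $h_1,h_2$ attached at one point
$\phi_u(s)$ of the knot. We group together the ends which give the same
collapsed picture. Their graphs are $\Gamma_{12}$, $\Gamma_{21}$ and
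$\Gamma_Y$. Write $\Omega=dX_{h_1}dX_{h_2}\Omega'$ for $\Gamma_{12}$. Modulo
$du$, the three orientations are
\[
ds\,dr\,\Omega',\qquad-ds\,dr\,\Omega',\qquad
ds\,d^3x\,\Omega'=4\pi r^2\,ds\,dr\,\omega(z)\,\Omega' .
\]
The Gauss maps agree, except that the one for $\Gamma_Y$ has the extra
component $z\in S^2$. If $\Gamma_{12}$ has $k$ edges, $z$ can be any of the
$2(3N-k)$ vectors $\pm v_i$ not already in use. The weight of the group is thus
\[
\pm\left(\frac{D(\Gamma_{12})-D(\Gamma_{21})}{|\Sigma_k|}
+2(3N-k)\,\frac{D(\Gamma_Y)}{|\Sigma_{k+1}|}\right),
\]
which vanishes by (\ref{sigma}) and STU. $\Box$

\medskip
\noindent{\em Proof of lemma \ref{compact}.} Take $w$ to be a regular value of
$G$ on $\hat M_\Gamma$ and on its boundary. Then $G^{-1}(w)$ is a curve with
boundary, in which the points of $M_\Gamma$ are dense. So it suffices to show
that every sequence in $G^{-1}(w)\cap M_\Gamma$ has a subsequence converging in
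$\hat M_\Gamma$. We may assume that the sequence stays in one sector and
converges to a point $y\in Q$. By lemma \ref{tree}, $G(y)=w$.

Take $w$ also to be a regular value of $G$ on each submanifold of $P$, near
$Q$, cut out by some of the equations $\rho_i=0$, $u=0$, $u=1$. Since
$\dim P=2|E|+1$, at most one of these equations holds at $y$. If no $\rho_i$
vanishes, the sequence converges in $M_\Gamma$ by (\ref{bound}). Otherwise $y$
lies on exactly one hypersurface $H=\{\rho_i=0\}$, and $G|_H$ is a local
diffeomorphism at $y$.

Call $\lambda_0,\ldots,\lambda_{i-1}$ {\em short} and the others {\em long}.
Near $y$, a point of $H$ records $u,s_0,\xi$, the short lengths up to a common
factor, and the long lengths up to a common factor. By (\ref{path}), if the
path from $a$ to $b$ contains a long edge, then on $H$ only its long edges
contribute to $g_{ab}$.

Suppose that the entry $1$ of the list is short, so that the long tree edges
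tend to infinity. Let $B\neq\emptyset$ be the set of vertices separated from
the vertex $0$ by a long edge. They are all internal, so at least $3|B|/2$
edges of $\Gamma$ meet $B$. On $H$, the directions of these edges depend only
on the vectors $\ell_c\xi_c$, $c\in B$, with the long ones taken up to a common
factor. These are $3|B|-1$ parameters for a target of dimension at least
$3|B|$, a contradiction.

So $1$ is long. The long tree edges have positive limits, and the short ones
tend to zero at comparable rates. If the short edges formed several disjoint
trees, we could rescale the lengths in one of them without changing $G|_H$,
again a contradiction. So they form one tree, with vertex set $A$. By
(\ref{bound}), the distances within $A$ are mutually comparable and tend to
zero, while all other distances stay away from $0$ and $\infty$. A subsequence
therefore converges to a point of $F_A$. $\Box$

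\section{Anomalies}
\label{secano}

Let $\gamma$ be a connected non-empty graph. Let $S_\gamma$ be the space of
pairs $(\eta,\zeta)$, where $\eta\in S^2$ and $\zeta$ is a configuration of
$\gamma$ on the line $s\mapsto s\eta$, taken up to translation along the line
and dilation. The order of the legs on the line must induce their cyclic order.
In the polar coordinates of section \ref{secinv}, write
$\Omega=ds_o\wedge dr\wedge\mu$ for $\gamma$, and orient $S_\gamma$ by
$\omega(\eta)\wedge\mu$. The anomaly is defined by
\begin{equation}
f_\gamma=\int_{S_\gamma}G^*\omega^E,\qquad
\alpha=\frac12\sum_{\gamma}\hbar^{\deg\gamma}\,
\frac{f_\gamma}{|\gamma|}\,D(\gamma).
\end{equation}
These integrals converge absolutely. Indeed, the proof of lemma \ref{tree}
applies with $\eta$ in place of $(u,s_0)$, with $\xi_c=\sigma_c\eta$ for the
legs, and with $1$ left out of the list. For example, $S_\Theta$ consists of
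two spheres $z=\pm1$, on which $\mu=z$ and $G=z\eta$. So $f_\Theta=2$, as in
\cite{af}.

Let $T=\dot\phi/|\dot\phi|$. A framing is a unit normal field $\nu$, and its
total torsion is
\begin{equation}
\tau(\phi,\nu)=\frac1{2\pi}\int_{S^1}\det(T,\nu,d\nu).
\end{equation}

\begin{theo}
\label{invariant}
$\hz(\phi,\nu)=Z(\phi)\exp(\alpha\,\tau(\phi,\nu))$ is invariant under
isotopies of framed knots.
\end{theo}
{\em Proof.} Average theorem \ref{wall} over $v$. By (\ref{average}),
$Z(\phi_1)-Z(\phi_0)$ is the integral of
$\hbar^{\deg\Gamma}D(\Gamma)\,G^*\omega^E$ over the unlabelled points of the
anomalous faces of all graphs. Such a point consists of
\begin{itemize}
\item a pair $(u,s)\in[0,1]\times S^1$,
\item an unlabelled point of some $S_\gamma$, lying over $\eta=T(u,s)$,
\item an unlabelled configuration on $\phi_u$ of a graph $\Gamma'$, possibly
empty, whose vertices avoid $\phi_u(s)$.
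\end{itemize}
Here $\Gamma$ is a connected sum of $\gamma$ and $\Gamma'$, so
$D(\Gamma)=D(\gamma)D(\Gamma')$. The orientation of the face is
$du\wedge ds\wedge\mu\wedge\Omega_{\Gamma'}$, and the integrand is the product
of the forms of $\gamma$ and $\Gamma'$.

The form of $\gamma$ depends only on $(u,s,\zeta)$ and has top degree in these
variables. So the form of $\Gamma'$ is integrated at fixed $u$, and the sum
over $\Gamma'$ gives $Z(\phi_u)$. Integrating the form of $\gamma$ along the
fibres of $S_\gamma\to S^2$ gives a rotation invariant form of mass $f_\gamma$,
that is, $f_\gamma\omega$. The same computation with absolute values shows that
all these integrals converge absolutely. We obtain
\begin{equation}
Z(\phi_1)-Z(\phi_0)=2\alpha\int_{[0,1]\times S^1}Z(\phi_u)\,T^*\omega .
\end{equation}
This holds on every subinterval of $[0,1]$. It is a linear differential
equation in a commutative algebra, with solution
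\begin{equation}
Z(\phi_1)=Z(\phi_0)\exp\Big(2\alpha\int_{[0,1]\times S^1}T^*\omega\Big).
\end{equation}
Now let the framing move with the knot. Differentiating the orthonormal frame
$(T,\nu,T\times\nu)$ gives $d\det(T,\nu,d\nu)=-4\pi\,T^*\omega$ on
$[0,1]\times S^1$. Hence $\tau$ changes by $-2\int T^*\omega$, and $\hz$ does
not change. $\Box$

\medskip
The group-like property of $\hz$ proved in \cite{af} is also visible in this
description. The coproduct $\Delta$ of $\A$ distributes the components of a
graph between two factors in all possible ways. Up to a null set, an unlabelled
configuration with such a distribution is a pair of unlabelled configurations,
and orientations and integrands multiply. So $\Delta Z=Z\otimes Z$. Since
$\alpha$ involves only connected graphs, $\Delta\hz=\hz\otimes\hz$ as well.

\section{$\hz$ is a universal Vassiliev invariant}

Let $K^j$ be a framed singular knot with transverse double points
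$p_1,\ldots,p_j$, and let $\Gamma(K^j)$ be its chord diagram. For
$\eps\in\{\pm1\}^j$, resolve each $p_i$ into a crossing of sign $\eps_i$,
carrying the framing along, to get a framed knot $K_\eps$. Put
$\hz(K^j)=\sum_\eps\eps_1\cdots\eps_j\,\hz(K_\eps)$.

\begin{theo}
\label{universal}
For every $K^j$ we have $\hz(K^j)=\hbar^jD(\Gamma(K^j))+O(\hbar^{j+1})$. In
other words, the coefficient of $\hbar^N$ in $\hz$ has order at most $N$, and
$\hz$ is a universal Vassiliev invariant.
\end{theo}
{\em Proof.} After an isotopy, there are disjoint balls $R_i$ centred at the
$p_i$, each meeting the curve in two diameters. We may also assume that along
the first diameter the framing is constant and lies in the plane of the two.
Let $\Pi_i$ be the plane through the first diameter perpendicular to the
framing.

Resolve $p_i$ by replacing the middle of the first diameter by a smooth bump in
$\Pi_i$, which passes on one side of $p_i$ or the other according to $\eps_i$.
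We take the bump to be the graph of a fixed function of constant sign, dilated
about $p_i$ by a factor $\delta$, where $\delta$ runs through a sequence
tending to zero. Call the resulting knots $\phi^\delta_\eps$.

The framing remains normal and is constant on the bumps, so $\tau$ is the same
for all these knots. By (\ref{average}) it is therefore enough to prove, for
generic $v$, that
\begin{equation}
\label{goal}
\sum_\eps\eps_1\cdots\eps_j\,W_N(\phi^\delta_\eps,v)=
\begin{cases}0&\mbox{if }N<j,\\ D(\Gamma(K^j))&\mbox{if }N=j.\end{cases}
\end{equation}

Consider the isotopy obtained by varying $\delta$. Near the bumps $T$ stays on
a great circle, and elsewhere it does not depend on $\delta$. So $T$ has rank
at most one, and the map from an anomalous face to $S_\gamma$ is nowhere a
submersion. For generic $v$ there are thus no anomalous ends, and by theorem
\ref{wall}, $W_N(\phi^\delta_\eps,v)$ is independent of $\delta$. Hence we may
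fix $v$ first and then take $\delta$ as small as we please.

\begin{lemma}
\label{local}
Let $v$ be generic and $\delta$ small enough, depending on $v$. In any drawing
on $\phi^\delta_\eps$, a component with a leg on the $i$-th bump is contained
in $R_i$.
\end{lemma}

Assuming the lemma, we prove (\ref{goal}). A drawing with no leg on the $i$-th
bump is also a drawing, of the same weight, on the knot with $\eps_i$ reversed.
Taking the least such $i$, we see that these drawings cancel in pairs. Every
other drawing has a component in each of the $j$ balls, hence at least $2j$
vertices. This settles the case $N<j$.

If $N=j$, a remaining drawing consists of one chord in each ball, with a leg on
the bump. Its other leg is on the second diameter, since otherwise the chord
would lie in $\Pi_i$, which is parallel to none of the vectors of a generic
$v$. So the graph is $\Gamma(K^j)$. Orient the chords towards the bumps, and
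fix their directions $(w_1,\ldots,w_j)\in\Sigma_j$. The sign of a drawing is
the product of the signs of its chords, so the alternating sum over $\eps$ is a
product of $j$ factors.

The positive bump and the reversed negative bump form a small loop around the
line of the second diameter. For small $\delta$, the $i$-th factor is the
intersection number of this loop with the half-plane which leaves that line in
the direction $w_i$. This is the linking number of the loop and the line, which
is $1$ by the definition of a positive crossing. Each element of $\Sigma_j$
thus contributes $D(\Gamma(K^j))/|\Sigma_j|$, and (\ref{goal}) follows. $\Box$

\medskip
\noindent{\em Proof of lemma \ref{local}.} Suppose the statement fails for some
$v$. Then there are a connected graph $\gamma$ and a sequence of configurations
of $\gamma$ on $\phi^\delta_\eps$, with $\delta\to0$, each having a leg on the
$i$-th bump and a vertex outside $R_i$. We may assume that their edge
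directions are a fixed element of some $\Sigma_k$, and that each vertex
converges in $\R^3\cup\{\infty\}$. We show that this confines $v$ to a null
set.

Let $B$ be the set of vertices whose limit is not a double point. If $B$ is
empty, then by connectedness some edge joins vertices tending to two different
double points. One of the vectors of $v$ is then parallel to the line through
these points, which happens only on a null set.

Otherwise, let $q$ be the number of edges leaving $B$. We have $q\geq1$,
because $\gamma$ is connected and the leg on the bump is not in $B$. Let $d$ be
the number of half-edges at the vertices of $B$, which is also the number of
their coordinates. Then $(d+q)/2$ edges meet $B$. Move the outer ends of the
$q$ edges to their limits. This does not change the limits of the directions,
and it introduces at most $q$ double points.

These double points lie on every resolved knot, as points of the second
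diameters. The legs in $B$ stay away from the double points, so they eventually
lie on one fixed knot $\phi^{\delta_0}_\eps$. Regard the double points as
further legs on this knot, and take one of them as the vertex $0$. Apply lemma
\ref{tree} with $u$ and $s_0$ held fixed, and pass to a subsequence converging
in some $Q$. The directions of the edges meeting $B$ form a point of
$(S^2)^{(d+q)/2}$, and this point lies in the image of a smooth map defined on
a manifold of dimension at most $d+q-1$. Such an image is a null set, and only
countably many of these maps can occur. $\Box$

\begin{thebibliography}{99}

\bibitem{af} D. Altschuler and L. Freidel, Vassiliev knot invariants and
Chern-Simons perturbation theory to all orders, Commun. Math. Phys. 187 (1997)
261--287, q-alg/9603010.

\bibitem{as} S. Axelrod and I. M. Singer, Chern-Simons perturbation theory II,
J. Differential Geom. 39 (1994) 173--213.

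\bibitem{bn1} D. Bar-Natan, Perturbative Chern-Simons theory, J. Knot Theory
Ramifications 4 (1995) 503--547.

\bibitem{bn2} D. Bar-Natan, On the Vassiliev knot invariants, Topology 34
(1995) 423--472.

\bibitem{bt} R. Bott and C. Taubes, On the self-linking of knots, J. Math.
Phys. 35 (1994) 5247--5287.

\bibitem{fm} W. Fulton and R. MacPherson, A compactification of configuration
spaces, Ann. of Math. 139 (1994) 183--225.

\bibitem{gmm} E. Guadagnini, M. Martellini and M. Mintchev, Wilson lines in
Chern-Simons theory and link invariants, Nucl. Phys. B330 (1990) 575--607.

\bibitem{hepp} K. Hepp, Proof of the Bogoliubov-Parasiuk theorem on
renormalization, Commun. Math. Phys. 2 (1966) 301--326.

\bibitem{k1} M. Kontsevich, Vassiliev's knot invariants, Adv. Soviet Math. 16,
part 2 (1993) 137--150.

\bibitem{k2} M. Kontsevich, Feynman diagrams and low-dimensional topology, in
First European Congress of Mathematics, Vol. II, Progr. Math. 120,
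Birkh\"auser (1994) 97--121.

\bibitem{lescop} C. Lescop, Invariants of links and 3-manifolds from graph
configurations, arXiv:2001.09929.

\bibitem{ms} D. McDuff and D. Salamon, $J$-holomorphic curves and symplectic
topology, Amer. Math. Soc. (2004).

\bibitem{poirier} S. Poirier, The configuration space integral for links in
$\R^3$, Algebr. Geom. Topol. 2 (2002) 1001--1050.

\bibitem{thurston} D. P. Thurston, Integral expressions for the Vassiliev knot
invariants, senior thesis, Harvard University (1995), math/9901110.

\bibitem{volic} I. Voli\'c, A survey of Bott-Taubes integration, J. Knot Theory
Ramifications 16 (2007) 1--42.

\bibitem{witten} E. Witten, Quantum field theory and the Jones polynomial,
Commun. Math. Phys. 121 (1989) 351--399.

\bibitem{yang} S.-W. Yang, Feynman integral, knot invariant and degree theory
of maps, q-alg/9709029.

\end{thebibliography}
\end{document}
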